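\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Pure Equilibria in Congestion Games with Heterogeneous Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We examine games in which each player chooses a bundle of resources and has her own cost of congestion. We characterize the families of strategy sets, and of non-additive bundle values, that guarantee a pure Nash equilibrium: the differences between adjacent bundles must form a totally unimodular matrix. The condition covers matroids, gross substitutes, and several patterns of complementarity. Finding the guaranteed equilibrium is PPAD-complete, even in binary entry games on a line. Under gross substitutes, a short improvement path reaches an equilibrium from any profile.
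\end{abstract}

\section{Introduction}

Agents often choose several alternatives at once, and each alternative becomes less attractive as more agents choose it. A retailer selects markets to enter, a carrier selects road segments, and a laboratory selects research projects. Crowding rarely hurts all agents in the same way, and the value of a selection is rarely the sum of the values of its parts. Either feature may prevent the agents from settling on choices that nobody wishes to revise.

The standard model of such interactions is the congestion game of \citet{ros}. When the players share the same cost functions, the game has a potential, and hence a pure equilibrium. With player-specific costs the potential is lost, and existence depends on the strategy sets. \citet{mil96} proved that a pure equilibrium exists if every player picks a single resource. \citet{arv} extended this to players who pick bases of matroids, and \citet{hkp} extended it to integral polymatroids.

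The last two papers also show that their conditions are maximal, in the sense that copies of any other strategy set can be laid over the resources so as to destroy existence. This leaves aside the way in which the players' strategy sets are actually interwoven, a limitation that \citeauthor{arv} state explicitly. In applications the interweaving is given: road segments lie along a road, and products belong to categories. The question we address is therefore the following. Which families of strategy sets over a given set of resources guarantee a pure equilibrium for all player-specific costs?\footnote{\citet{mil06} poses the question for the routes of a network. Our answer applies to arbitrary families, and we do not translate it into graph-theoretic terms. \citet{gk} answer the complementary question of which cost functions guarantee existence for all strategy sets.}

We allow each player to attach an arbitrary fixed cost to each bundle, and we refer to a strategy set together with such a function as a type. A switch of a type is the difference between two bundles that are the only optimal ones at some vector of resource prices. Without fixed costs, the switches are the edge vectors of the convex hull of the strategy set.

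Our first main result is that a family of types guarantees a pure equilibrium, for any number of players, if and only if its switches form a totally unimodular matrix. The results for singletons and matroids are special cases. So is existence for all gross-substitutes valuations, which turn out to form the largest family that can be combined with players who pick a single resource. The condition also holds in families with strong complementarities, such as intervals on a line.

The intuition for sufficiency is that a player evaluates a resource she uses at its current load, and any other resource at its current load plus one. Thus, a bundle is a best response as soon as it is optimal against some forecast of the loads that lies between these two numbers. Nash's theorem supplies forecasts that are consistent with fractional choices. Total unimodularity lets us round these choices while each load moves only to an adjacent integer, and the gap of one unit absorbs the whole rounding error.\footnote{The rounding step comes from the theory of competitive equilibrium with indivisible goods \citep{dkm,dk,bk}. Purification arguments for large games, such as that of \citet{as}, yield approximate equilibria, whereas the equilibria here are exact.}

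Our second main result is that computing the guaranteed equilibrium is PPAD-complete. This holds even if each player only decides whether to use a fixed interval on a line, and costs are linear. In this sense the appeal to a fixed-point theorem is unavoidable, in contrast with the potential functions and insertion procedures behind the earlier results.

Finally, we consider players with gross-substitutes (M-convex) fixed costs who may use several units of a resource. We show that an improvement path leads from any profile to an equilibrium, and that its length is polynomial in the numbers of players, resources, and units. \citet{har} lists the passage from separable to discrete convex objectives as an open direction, and our result settles equilibrium existence in such games.

\paragraph{Structure}
The model is laid out in Section \ref{sec:model}. Section \ref{sec:exist} contains the characterization and its implications, and Section \ref{sec:comp} deals with computation. Section \ref{sec:multi} treats the multi-unit variant. Section \ref{sec:conc} relates the results to earlier work and lists what remains open. The longer proofs are collected in the appendix.

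\section{Model}\label{sec:model}

\paragraph{Setup}
Fix a set $E$ of $m$ resources. A bundle is a subset of $E$, which we identify with its indicator vector in $\{0,1\}^E$, and $\chi_e$ is the unit vector of resource $e$. A \emph{type} is a pair $(X,f)$, where $X\subseteq\{0,1\}^E$ is a nonempty set of feasible bundles and $f:X\to\R$ is a fixed cost (negative fixed costs are revenues). There are $n$ players. Player $i$ has a type $(X_i,f_i)$ and chooses a bundle $x_i\in X_i$. A profile $x=(x_1,\dots,x_n)$ induces the load vector $\ell(x)=\sum_i x_i$.

\paragraph{Costs and Equilibrium}
Player $i$ has a nondecreasing congestion cost $c_{ie}:\{0,1,2,\dots\}\to\R$ for each resource $e$. Her total cost is
\[
C_i(x)=f_i(x_i)+\sum_{e\in x_i}c_{ie}\bigl(\ell_e(x)\bigr).
\]
A profile $x$ is a (pure Nash) \emph{equilibrium} if $C_i(x)\le C_i(y,x_{-i})$ for all $i$ and all $y\in X_i$. The usual congestion games with player-specific costs are those with $f_i\equiv0$.

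\begin{defn}
Let $\T$ be a family of types. A \emph{$\T$-game} is a game with any finite number of players, each of whom has a type in $\T$ and arbitrary nondecreasing congestion costs. The family \emph{guarantees existence} if every $\T$-game has an equilibrium.
\end{defn}

\paragraph{Demand and Switches}
The demand of type $(X,f)$ at prices $q\in\R^E$ is
\[
B(q)=\argmin_{y\in X}\ \bigl(f(y)+q\cdot y\bigr).
\]
We write $B_i$ for the demand of player $i$'s type.

\begin{defn}
A \emph{switch} of a type is a vector $x-y$ such that $x\ne y$ and $B(q)=\{x,y\}$ for some $q\in\R^E$. The \emph{switch matrix} $D(\T)$ has a row for each resource, and a column for each vector that is a switch of some type in $\T$.
\end{defn}

The entries of a switch lie in $\{0,\pm1\}$, so the matrix is finite even if $\T$ is not. The negative of a switch is a switch. In the language of \citet{bk}, the columns of $D(\T)$ form the demand type of the family. Recall that a matrix is \emph{totally unimodular} if each of its square submatrices has determinant $0$, $1$, or $-1$.

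\begin{rem}\label{rem:test}
If finitely many types are listed explicitly with rational data, then total unimodularity of $D(\T)$ can be tested in polynomial time. Each candidate switch is checked by a linear program, and totally unimodular matrices can be recognized in polynomial time \citep[Chapter 20]{sch}.
\end{rem}

\section{Existence of a Pure Equilibrium}\label{sec:exist}

We first reduce existence to a rounding problem, and then identify the families in which existence is guaranteed.

\subsection{Equilibria from Prices}

The following auxiliary result holds in every game. Floors and ceilings of vectors are taken coordinatewise.

\begin{prop}\label{prop:prices}
In any game there are price vectors $q_i\in\R^E$ and points $\bar x_i\in\conv B_i(q_i)$ with the following property. Let $\bar\ell=\sum_i\bar x_i$. Every profile $x$ that satisfies
\begin{equation}\label{eq:round}
x_i\in B_i(q_i)\ \text{ for all } i,\qquad \lfloor\bar\ell\rfloor\le\ell(x)\le\lceil\bar\ell\rceil
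\end{equation}
is an equilibrium.
\end{prop}

\begin{proof}
We define an auxiliary game by adding a \emph{forecaster} for each resource, in the spirit of the fictitious price setter of \citet{ad}. The forecaster of $e$ chooses $k_e\in\{1,\dots,n\}$ and pays
\[
k_e(k_e-1)-2k_e\,\ell_e(x).
\]
Player $i$ chooses $x_i\in X_i$ and pays $f_i(x_i)+\sum_{e\in x_i}c_{ie}(k_e)$. This finite game has a mixed Nash equilibrium. Let $\bar x_i$ be the expectation of $x_i$ in this equilibrium, and let $q_{ie}$ be the expectation of $c_{ie}(k_e)$. The set of pure best responses of player $i$ is $B_i(q_i)$, and so $\bar x_i\in\conv B_i(q_i)$.

Raising the forecast from $k$ to $k+1$ changes the forecaster's expected cost by $2(k-\bar\ell_e)$. Since $0\le\bar\ell_e\le n$, every forecast $k$ that is used with positive probability satisfies $k-1\le\bar\ell_e\le k$. Let $x$ satisfy \eqref{eq:round}, and put $\ell=\ell(x)$. Then $k-1\le\ell_e\le k$ for each such $k$. The congestion costs are nondecreasing, so
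\[
c_{ie}(\ell_e)\le q_{ie}\le c_{ie}(\ell_e+1).
\]
Hence, for every $y\in X_i$,
\begin{align*}
C_i(y,x_{-i})-C_i(x)
&=f_i(y)-f_i(x_i)+\sum_{e\in y\setminus x_i}c_{ie}(\ell_e+1)-\sum_{e\in x_i\setminus y}c_{ie}(\ell_e)\\
&\ge f_i(y)-f_i(x_i)+q_i\cdot(y-x_i)\ \ge\ 0.\qedhere
\end{align*}
\end{proof}

\subsection{Characterization}

Total unimodularity makes \eqref{eq:round} solvable. This is a form of a known property of sums of polytopes with unimodular edge directions \citep{dk,bk}. Appendix \ref{app:round} gives a short direct proof.

\begin{lem}\label{lem:round}
Suppose that the switches of the players' types form a totally unimodular matrix. Then, for any prices $q_i$ and any points $\bar x_i\in\conv B_i(q_i)$, some profile satisfies \eqref{eq:round}.
\end{lem}

A failure of the rounding does not by itself rule out an equilibrium, because different players may justify their choices by different forecasts. Nevertheless, the same condition is necessary for existence.

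\begin{thm}\label{thm:main}
For any family of types $\T$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\T$ guarantees existence;
\item[(ii)] every $\T$-game with affine congestion costs has an equilibrium;
\item[(iii)] the switch matrix $D(\T)$ is totally unimodular.
\end{enumerate}
\end{thm}

\begin{proof}[Sketch of proof; see Appendix \ref{app:main} for the details]
Proposition \ref{prop:prices} and Lemma \ref{lem:round} give (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is immediate. Suppose that (iii) fails. Then $D(\T)$ has a nonsingular square submatrix $A$ such that $Az=b$ has no integer solution for some integer vector $b$. For each column of $A$ we create a population of players who choose between the two bundles of the corresponding switch. Population $j$ is sensitive to a single resource, and it pushes the load of this resource toward the value prescribed by the $j$-th equation. In an equilibrium, either this equation holds or the whole population has moved to one side.

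We assign the columns to the rows so that the diagonal entries and the leading principal minors of $A$ are positive, and we make each population much larger than the later ones. The sizes ensure that population $j$ can offset all later populations. The signs of the minors ensure that it still pushes in the right direction after the earlier populations have reacted. It follows that all the equations hold in an equilibrium, which is impossible.
\end{proof}

In some applications congestion costs cannot be negative, and then only some of the switches matter. Call a switch \emph{positive} if the prices $q$ in its definition can be chosen strictly positive. Appendix \ref{app:main} also proves the following version of the theorem.

\begin{cor}\label{cor:nonneg}
Every $\T$-game with nonnegative congestion costs has an equilibrium if and only if the positive switches of the types in $\T$ form a totally unimodular matrix.
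\end{cor}

\subsection{Role of the Assumptions in Theorem \ref{thm:main}}

\paragraph{Joint Unimodularity}
The condition concerns the family as a whole. Two types that each guarantee existence may fail to do so together.

\begin{example}\label{ex:two}
Let $E=\{a,b\}$. Player 1 either stays out at no cost, or takes both resources for a revenue of $3/2$. Her congestion costs are $c_{1a}(k)=k$ and $c_{1b}\equiv0$. Player 2 takes exactly one resource, has no fixed cost, and has $c_{2a}\equiv3/2$ and $c_{2b}(k)=k$. Player 1 wants to enter if and only if Player 2 is on $b$, while Player 2 wants to be on $b$ if and only if Player 1 stays out. Thus there is no equilibrium. The switches $(1,1)$ and $(1,-1)$ have determinant $-2$.\footnote{Each of the two strategy sets is defined by a totally unimodular system of constraints. Hence our condition differs from the one that defines the totally unimodular congestion games of \citet{dfm}, who study common cost functions.}
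\end{example}

\paragraph{Monotone Costs}
Let two players choose between two resources. If one of them likes company and the other dislikes it, then the game is matching pennies, although the switch matrix is totally unimodular.

\paragraph{Number of Players}
Sufficiency applies to each game separately. Necessity uses the freedom to have many players of each type. Some such freedom is needed, since a one-player game has an equilibrium whatever the player's type.

\subsection{Implications for Substitutes and Complements}\label{sec:impl}

We say that a type is a \emph{substitutes type} if each of its switches has at most one entry $1$ and at most one entry $-1$. For $X=\{0,1\}^E$ this is the gross-substitutes condition of \citet{kc} on the valuation $-f$ \citep[see][]{fy,bk}. The bases of a matroid, with $f\equiv0$, also form a substitutes type. The \emph{singleton type} has $X=\{\chi_e:e\in E\}$ and $f\equiv0$.

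\begin{cor}\label{cor:gs}
The family of all substitutes types guarantees existence. It contains every family that guarantees existence and includes the singleton type.
\end{cor}

\begin{proof}
A $\{0,\pm1\}$ matrix with at most one $1$ and at most one $-1$ in each column is totally unimodular \citep[Section 19.3]{sch}. Conversely, suppose that a switch has equal nonzero entries at resources $a$ and $b$. Together with the switch $\chi_a-\chi_b$ of the singleton type, it yields a $2\times2$ submatrix with determinant $\pm2$.
\end{proof}

For instance, consider any number of heterogeneous firms, each of which chooses a set of markets to enter. If markets are gross substitutes for each firm, and each firm's profit in a market falls with the number of entrants, then the entry game has a pure equilibrium.

Without the singleton type, complementarities become possible. Each of the following families has a totally unimodular switch matrix \citep[Section 19.3]{sch}, and hence guarantees existence.

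\begin{example}[Intervals]\label{ex:line}
The resources are ordered along a line. Each player has her own interval of resources. She either stays out at no cost, or enters, in which case she uses the whole interval and earns a fixed revenue. Up to sign, every switch has consecutive ones. We call these games \emph{entry games on a line}.
\end{example}

\begin{example}[Nested choices]\label{ex:tree}
The resources are the edges of a rooted tree, every feasible bundle is a path from the root, and fixed costs are arbitrary. For instance, a firm picks an industry, a segment of this industry, and a product in this segment, and it faces competition at each level. Each switch is the signed indicator of a path in the tree, so the switch matrix is a network matrix.
\end{example}

\begin{example}[Two kinds of resources]
The resources are divided into two groups, such as workers and machines. They are substitutes within each group and complements across the groups, as in \citet{sy}. That is, after the rows of one group are negated, each switch has at most one $1$ and at most one $-1$.
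\end{example}

\section{Complexity of a Pure Equilibrium}\label{sec:comp}

In this section a game is given by listing the feasible bundles, their rational fixed costs, and the rational numbers $c_{ie}(k)$ for $1\le k\le n$. By Remark \ref{rem:test}, one can check efficiently that the game has a totally unimodular switch matrix. The next result says that finding a pure equilibrium of such a game is exactly as hard as finding a mixed equilibrium of an arbitrary two-player game.

\begin{thm}\label{thm:ppad}
Finding an equilibrium of a game with a totally unimodular switch matrix is PPAD-complete. It remains so for entry games on a line in which each congestion cost is either $c_{ie}(k)=k$ or $c_{ie}\equiv0$, and each player has at most two nonzero congestion costs.
\end{thm}

\begin{proof}[Sketch of proof; see Appendix \ref{app:ppad} for the details]
The auxiliary game of Proposition \ref{prop:prices} is a polymatrix game, and the rounding in Lemma \ref{lem:round} can be done by linear programming. This gives membership in PPAD.

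For hardness we simulate a circuit with feedback. The value of a node is the number of entrants among three players who share a long interval. The difficulty is that these players congest every resource in their interval. We therefore arrange the resources in adjacent pairs, and add players with short intervals who hold the load of one resource in each pair constant. The load of the other resource then reveals the value of a single node. The long intervals are staggered so that each of them contains such a resource for every node.
\end{proof}

Hardness does not depend on fixed costs, or on differences between the players' strategy sets. A \emph{ladder of exits} is a directed path that starts at an origin, together with an edge from each of its vertices to a common destination. Its routes are a special case of Example \ref{ex:tree}. The following is also proved in Appendix \ref{app:ppad}.

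\begin{cor}\label{cor:route}
Finding an equilibrium is PPAD-complete for games in which all players choose among all routes in a ladder of exits, there are no fixed costs, and congestion costs are nonnegative and affine.
\end{cor}

\section{Multi-Unit Substitutes}\label{sec:multi}

We now let a player use several units of a resource, and we restrict attention to substitutes. In this variant the players can reach an equilibrium by themselves.

Each player has $K$ units. Unused units are placed on an idle resource $0$, and we write $\bar E=E\cup\{0\}$. Thus $X_i$ is a nonempty set of vectors in $\Z_+^{\bar E}$ whose coordinates sum to $K$. We set $f_i=+\infty$ outside $X_i$.

\begin{defn}[\citealp{mur}]
A function $f:\Z^{\bar E}\to\R\cup\{+\infty\}$ is \emph{M-convex} if, for all $x,y$ at which it is finite and all $e$ with $x_e>y_e$, there is $g$ with $x_g<y_g$ such that
\begin{equation}\label{eq:exch}
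f(x)+f(y)\ge f(x-\chi_e+\chi_g)+f(y+\chi_e-\chi_g).
\end{equation}
\end{defn}

This is the multi-unit form of gross substitutes. If player $i$ puts $a$ units on $e$ and her opponents put $o$ units there, her congestion cost on $e$ is $\sum_{k=1}^{a}\mu_{ie}(k,o+k)$. Here $\mu_{ie}(k,l)$ is the marginal cost of her $k$-th unit when it brings the load to $l$, and $\mu_{i0}\equiv0$. Following \citet{hkp}, we call the costs \emph{regular} if each $\mu_{ie}$ is nondecreasing in both arguments on the domain $1\le k\le l$. The costs of Section \ref{sec:model} are regular, and so is $a\cdot c(o+a)$ for any nondecreasing convex $c$.

An \emph{improvement path} is a sequence of profiles in which each step is a deviation by one player that strictly lowers her cost.

\begin{prop}\label{prop:path}
Suppose that fixed costs are M-convex and congestion costs are regular, and let $U=n(m+1)K$. From any profile there is an improvement path of at most $U(U+1)$ steps that ends in an equilibrium. Each step moves a single unit, and the path can be found with a number of cost evaluations and arithmetic operations that is polynomial in $U$.
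\end{prop}

\begin{proof}[Sketch of proof; see Appendix \ref{app:path} for the details]
We confine each player to a box, which at first contains only her initial bundle, and we widen the boxes one unit at a time. After a widening, one player may move one unit. This leaves a surplus at one resource and a vacancy at another. We first let the surplus travel until it stops, and then we let the vacancy travel. This two-phase scheme is the one used by \citet[Proposition 1]{bhs} for search games, and it descends from the arguments of \citet{mil96} and \citet{arv}.

In those settings a player's ranking of two resources does not depend on the rest of her bundle, which is no longer true here. Instead, we keep each bundle optimal at personal prices that lie within the one-unit gap of Proposition \ref{prop:prices}. Each step is triggered by a change in the price of one unit. Prices only rise in the first phase and only fall in the second, which bounds the number of steps.
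\end{proof}

When each player picks a single resource, the path can be made of best responses \citep{mil96}. For matroids, \citet{arv} obtain a path of better responses only. The next example shows that neither their result nor ours can be strengthened to best responses.

\begin{example}
Let $E=\{1,2,3,4\}$, with no fixed costs. Player 1 takes one resource from $\{1,2\}$ and one from $\{3,4\}$. Player 2 takes one from $\{2,3\}$ and one from $\{4,1\}$. For Player 1, an odd resource costs $0$ if she is alone on it and $2$ otherwise, and an even resource always costs $1$. For Player 2 the roles of odd and even are reversed. The profile $(\{1,3\},\{2,4\})$ is an equilibrium. However, at each profile of the cycle
\begin{align*}
(\{1,4\},\{1,2\})&\to(\{2,3\},\{1,2\})\to(\{2,3\},\{3,4\})\\
&\to(\{1,4\},\{3,4\})\to(\{1,4\},\{1,2\}),
\end{align*}
one player already uses her unique best response, and the unique best response of the other player leads to the next profile. Hence no sequence of best responses leaves the cycle.
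\end{example}

\section{Conclusion}\label{sec:conc}

This paper asks which strategy sets keep a congestion game solvable in pure strategies when players differ in their costs. The conditions of \citet{arv} and \citet{hkp} look at one strategy set at a time. Theorem \ref{thm:main} gives the exact condition on a whole family, and it allows non-additive values.\footnote{\citet{vpbj} obtain existence for certain non-additive utilities. They require that the preference between two resources be independent of the rest of the bundle, which gross substitutes need not satisfy.} It is a strategic counterpart of the unimodularity theorem for competitive equilibrium \citep{dkm,bk}, although here no prices are posted and each player accounts for her own effect on the loads. Our counterexamples may use many players, and we do not characterize existence for a fixed number of players.

With common costs, finding a pure equilibrium is a local search problem, and it is PLS-complete \citep{fpt}. PPAD-completeness is known for splittable flows with player-specific costs \citep{kw}, and for approximate pure equilibria of Lipschitz games \citep{gkat}. We know of no earlier result of this kind for exact pure equilibria of finite congestion games. By Theorem \ref{thm:ppad}, our existence result has no proof by local search on an efficiently computable potential unless PPAD is contained in PLS.

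For substitutes, Proposition \ref{prop:path} extends the existence theorem of \citet{hkp} from polymatroid constraints to arbitrary M-convex costs, and it allows any starting profile. Its bound is polynomial in $K$. \citet{har} achieves a running time polynomial in $\log K$ for polymatroids with affine costs, and we do not obtain such a bound for M-convex costs.

\appendix
\section*{Appendix: Formal Proofs}

\section{Proof of Lemma \ref{lem:round} (Rounding)}\label{app:round}

Let $P_i=\conv B_i(q_i)$. Since $B_i(q_i)\subseteq\{0,1\}^E$, the integer points of $P_i$ are exactly the members of $B_i(q_i)$, and all of them are vertices. Every edge vector of $P_i$ is a switch. Indeed, if $p\cdot z$ is minimized over $P_i$ exactly on the edge $[x,y]$, then $B_i(q_i+\delta p)=\{x,y\}$ for all small $\delta>0$.

The polytope
\[
P=\Bigl\{(x_1,\dots,x_n)\in P_1\times\dots\times P_n:\ \lfloor\bar\ell\rfloor\le\sum_i x_i\le\lceil\bar\ell\rceil\Bigr\}
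\]
contains $(\bar x_1,\dots,\bar x_n)$. It suffices to show that every vertex $(x_1,\dots,x_n)$ of $P$ is integral.

Let $F_i$ be the face of $P_i$ that has $x_i$ in its relative interior, and let $v_i$ be a vertex of $F_i$. The linear space parallel to $F_i$ is spanned by edge vectors of $F_i$. Let the columns of $D_i$ be a basis of this space that consists of such vectors, and write $x_i=v_i+D_i\lambda_i$. Let $T$ be the set of resources $e$ for which $\sum_i x_{ie}$ is an integer, and let $M$ consist of the rows of $[D_1|\cdots|D_n]$ indexed by $T$. If $M$ has no columns, then $x_i=v_i$ for all $i$ and we are done.

The columns of $M$ are linearly independent. Otherwise $M\eta=0$ for some nonzero $\eta=(\eta_1,\dots,\eta_n)$. For small $\delta>0$, the two points $(x_i\pm\delta D_i\eta_i)_i$ are distinct and belong to $P$, because the loads in $T$ are unchanged and the other load constraints are slack. This is impossible at a vertex.

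Hence $M$ has a nonsingular square submatrix that uses all of its columns. These columns come from distinct switches, so the determinant of the submatrix is $\pm1$. The vector $M\lambda$, where $\lambda=(\lambda_1,\dots,\lambda_n)$, is the restriction of $\sum_i(x_i-v_i)$ to $T$, and so it is integral. By Cramer's rule $\lambda$ is integral, and therefore so is each $x_i$. \qed

\section{Proof of Theorem \ref{thm:main} (Characterization)}\label{app:main}

Only (ii)$\Rightarrow$(iii) remains to be shown. The combination of positive leading minors with separated scales that we use is reminiscent of the stabilization theorem of \citet{ff}. For a square matrix $A$, let $A^{(j)}$ be its leading $j\times j$ block, let $\Delta_j=\det A^{(j)}$, and let $\Delta_0=1$.

\begin{lem}\label{lem:order}
Let $A$ be a nonsingular $d\times d$ matrix with entries in $\{0,\pm1\}$. By permuting and negating columns, one can arrange that $A_{jj}=1$ and $\Delta_j>0$ for all $j$.
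\end{lem}

\begin{proof}
We use induction on $d$, the case $d=1$ being clear. Since $\sum_j A_{dj}(A^{-1})_{jd}=1$, some column $j$ has $A_{dj}(A^{-1})_{jd}>0$. The product associated with a column is unchanged when columns are permuted or negated. Move this column to the last position, and choose its sign so that $A_{dd}=1$. The product now equals $\Delta_{d-1}/\Delta_d$. In particular, $A^{(d-1)}$ is nonsingular. Permute and negate the first $d-1$ columns as the induction hypothesis prescribes for $A^{(d-1)}$. The ratio $\Delta_{d-1}/\Delta_d$ stays positive, and so $\Delta_d>0$.
\end{proof}

Suppose that $D(\T)$ is not totally unimodular. Let $A$ be a $d\times d$ submatrix with $|\det A|\ge2$, and let its rows be the resources $r_1,\dots,r_d$. Switches are closed under negation, so we may assume that $A$ is as in Lemma \ref{lem:order}. The matrix $A^{-1}$ is not integral, because its determinant is not an integer. Hence there is a unit vector $b\in\Z^d$ such that $Az=b$ has no integer solution.

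\paragraph{The Game}
Column $j$ of $A$ is the restriction of a switch $x^j-y^j$, where some type in $\T$ has demand $\{x^j,y^j\}$ at prices $q^j$. Since $A_{jj}=1$, we have $r_j\in x^j\setminus y^j$. Define, for $j=d,d-1,\dots,1$,
\[
N_j=d!\,\Bigl(1+\sum_{l>j}N_l\Bigr).
\]
Put $\beta=\sum_j N_j(x^j+y^j)$ and $\tau_j=\beta_{r_j}+b_j$. Population $j$ consists of $2N_j$ players of the type associated with column $j$. Each of its members $i$ has the affine costs
\[
c_{ir_j}(k)=q^j_{r_j}+\varepsilon\bigl(k-\tau_j-\tfrac12\bigr),\qquad c_{ie}\equiv q^j_e\quad(e\ne r_j).
\]
The number of players does not depend on $\varepsilon$. We may therefore fix $\varepsilon>0$ so small that, for each member of each population $j$, every bundle other than $x^j$ and $y^j$ is strictly worse than $y^j$ against every profile of the opponents.

\paragraph{Equilibrium Conditions}
Suppose that the game has an equilibrium, with load vector $\ell$. In population $j$, some $N_j+z_j$ players choose $x^j$ and the other $N_j-z_j$ choose $y^j$, where $z_j$ is an integer and $|z_j|\le N_j$. Let $w=Az-b$, so that $w_j=\ell_{r_j}-\tau_j$. A member of population $j$ who moves from $x^j$ to $y^j$ saves $\varepsilon(w_j-\frac12)$. One who moves from $y^j$ to $x^j$ pays an extra $\varepsilon(w_j+\frac12)$. Since $w_j$ is an integer,
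\begin{equation}\label{eq:sat}
w_j>0\ \Rightarrow\ z_j=-N_j,\qquad\quad w_j<0\ \Rightarrow\ z_j=N_j.
\end{equation}

By the choice of $b$ we have $w\ne0$. Let $j$ be the first index with $w_j\ne0$. The first $j$ coordinates of $Az=b+w$ read
\[
A^{(j)}(z_1,\dots,z_j)^{\top}=(0,\dots,0,w_j)^{\top}+u,\qquad u_h=b_h-\sum_{l>j}A_{hl}z_l.
\]
Solving for $z_j$ gives
\[
z_j=\frac{\Delta_{j-1}}{\Delta_j}\,w_j+\bigl((A^{(j)})^{-1}u\bigr)_j.
\]
We have $|u_h|\le1+\sum_{l>j}N_l$. Since $\Delta_j\ge1$, the entries of $(A^{(j)})^{-1}$ are at most $(j-1)!$ in absolute value. Thus the last term is at most $N_j$ in absolute value. As $\Delta_{j-1}/\Delta_j>0$, it follows that $z_j>-N_j$ if $w_j>0$, and that $z_j<N_j$ if $w_j<0$. Both cases contradict \eqref{eq:sat}. Hence the game has no equilibrium, and (ii) fails. \qed

\begin{proof}[Proof of Corollary \ref{cor:nonneg}]
If the matrix of positive switches is not totally unimodular, carry out the construction above with strictly positive vectors $q^j$. For small $\varepsilon$ all congestion costs are nonnegative.

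Conversely, suppose that this matrix is totally unimodular. Take a $\T$-game with nonnegative congestion costs, and add $\gamma>0$ to each of them. The prices $q_i$ in the proof of Proposition \ref{prop:prices} are then strictly positive, and so are the prices $q_i+\delta p$ in Appendix \ref{app:round} for small $\delta$. Hence that appendix uses only positive switches, and the perturbed game has an equilibrium. There are finitely many profiles, so one of them is an equilibrium along a sequence $\gamma\to0$. By continuity it is an equilibrium of the original game.
\end{proof}

\section{Proof of Theorem \ref{thm:ppad} (PPAD-Completeness)}\label{app:ppad}

\paragraph{Membership}
A game is a polymatrix game if each player's cost is a sum of terms that involve her own action and the action of at most one other player. Such a game with rational data has a rational mixed equilibrium, and finding one exactly is in PPAD \citep{ey}. The auxiliary game of Proposition \ref{prop:prices} is a polymatrix game of polynomial size. From its equilibrium we compute $q_i$, $B_i(q_i)$, and $\bar\ell$.

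The polytope $P$ of Appendix \ref{app:round} is the image of an explicitly given polytope, whose variables are the weights of the bundles in the sets $B_i(q_i)$. Minimizing the $nm$ coordinates lexicographically takes $nm$ linear programs, each with optimal value $0$ or $1$, and yields a vertex of $P$. This vertex is an equilibrium.

\paragraph{The Source Problem}
An instance of \textsc{Pure-Circuit} consists of a set of nodes and a set of gates. Each gate involves three distinct nodes, and each node is an output of exactly one gate. A solution gives each node a value in $\{0,1,\bot\}$ subject to the following rules.
\begin{itemize}
\item A NOR gate has inputs $u,v$ and output $w$. If both inputs are $0$, the output is $1$. If some input is $1$, the output is $0$.
\item A PURIFY gate has input $u$ and outputs $v,w$. At least one output lies in $\{0,1\}$. If the input lies in $\{0,1\}$, both outputs equal it.
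\end{itemize}
Finding a solution is PPAD-complete \citep[Theorem 2.1]{dfhm}.

\paragraph{Threshold Systems}
We pass through a discrete relative of the threshold games of \citet{pp}, with gadgets similar to those that \citeauthor{dfhm} use for such games. A \emph{threshold system} gives each node $w$ a set $I_w$ of one or two other nodes and a threshold $\theta_w\in\{1,2\}$. A solution assigns each node a number $z_w\in\{0,1,2,3\}$ such that
\begin{equation}\label{eq:thr}
\sum_{u\in I_w}z_u>\theta_w\ \Rightarrow\ z_w=0,\qquad\quad
\sum_{u\in I_w}z_u+|I_w|\le\theta_w\ \Rightarrow\ z_w=3.
\end{equation}
Given a circuit, we read $z_w=0$ as the value $0$, $z_w=3$ as the value $1$, and any other number as $\bot$.

For a NOR gate put $I_w=\{u,v\}$ and $\theta_w=2$. Then \eqref{eq:thr} enforces the gate. For a PURIFY gate add two nodes $v',w'$, and put
\[
I_{v'}=I_{w'}=\{u\},\quad I_v=\{v'\},\quad I_w=\{w'\},\qquad \theta_{v'}=\theta_v=\theta_w=1,\quad\theta_{w'}=2.
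\]
There are four cases.
\begin{itemize}
\item If $z_u=0$, then $z_{v'}=z_{w'}=3$, and so $z_v=z_w=0$.
\item If $z_u=1$, then $z_{w'}=3$, and so $z_w=0$.
\item If $z_u=2$, then $z_{v'}=0$, and so $z_v=3$.
\item If $z_u=3$, then $z_{v'}=z_{w'}=0$, and so $z_v=z_w=3$.
\end{itemize}
The gate is satisfied in each case. Hence solving threshold systems is PPAD-hard.

\paragraph{The Entry Game}
Let the nodes of the system be $1,\dots,h$. The line consists of $2h$ blocks, where block $b$ has two resources, $g_b$ and $r_b$. They are ordered as follows:
\[
g_1,\,r_1,\ g_2,\,r_2,\ \dots,\ g_h,\,r_h,\quad r_{h+1},\,g_{h+1},\ \dots,\ r_{2h},\,g_{2h}.
\]
We say that player $i$ is \emph{sensitive} to $e$ if $c_{ie}(k)=k$. All other congestion costs are zero.

Each block $b$ has $3h$ \emph{short players}. Their interval is the block, they are sensitive to $g_b$, and their revenue is $3h+\frac12$.

Each node $w$ has three \emph{long players}, whose interval runs from $r_w$ to $r_{h+w}$. For every node $u\ne w$, this interval contains exactly one of $r_u$ and $r_{h+u}$. The long players of $w$ are sensitive to this resource for each $u\in I_w$, and their revenue is $3h|I_w|+\theta_w+\frac12$.

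Fix an equilibrium with load vector $\ell$, and let $z_w$ be the number of long players of $w$ who enter. We claim that $\ell_{g_b}=3h$ for every block $b$. There are only $3h$ long players. Hence, if $\ell_{g_b}>3h$, some short player of the block has entered, and she pays more than her revenue. If $\ell_{g_b}<3h$, some short player of the block is out, and she could enter at a cost of at most $3h$. Both are impossible in an equilibrium.

The long interval of $w$ contains $r_b$ but not $g_b$ when $b\in\{w,h+w\}$. In every other case, a player's interval contains either both resources of a block or neither. Therefore
\[
\ell_{r_u}=\ell_{r_{h+u}}=3h+z_u\qquad\text{for every node }u.
\]
A long player of $w$ who has entered pays $3h|I_w|+\sum_{u\in I_w}z_u$. One who is out would pay this amount plus $|I_w|$ if she entered. Comparing these amounts with her revenue gives \eqref{eq:thr}. Thus every equilibrium yields a solution of the threshold system. The game has polynomial size, which completes the proof. \qed

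\begin{proof}[Proof of Corollary \ref{cor:route}]
If the destination is split into one vertex per exit, the routes become paths from the root of a tree. Membership thus follows from Example \ref{ex:tree} and Theorem \ref{thm:ppad}.

For hardness, number the resources of the entry game above $1,\dots,m$ along the line, and let them be the edges of the path. For $0\le j\le m$, route $j$ uses the first $j$ edges and then exit $j$. Let $\kappa_e$ be the number of players whose interval starts after $e$. Consider a player with interval $[a,b]$ and revenue $R$, who is sensitive to the resources in $S\subseteq[a,b]$. She keeps her congestion costs on the path. Her exit costs are constant: $0$ at exit $b$, $R'=R+\sum_{e\in S}\kappa_e$ at exit $a-1$, and $R'+1$ at every other exit.

Route $a-1$ costs her exactly $R'$, so in an equilibrium she uses route $a-1$ or route $b$. Interpret the latter as entering. The load of edge $e$ is then $\kappa_e$ plus its load in the entry game, and her cost difference between the two routes equals her cost difference between entering and staying out. Hence every equilibrium of the routing game yields an equilibrium of the entry game.
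\end{proof}

\section{Proof of Proposition \ref{prop:path} (Improvement Paths)}\label{app:path}

An \emph{exchange} takes $x$ to $x-\chi_e+\chi_g$ for some $e\ne g$. We use two standard facts \citep[Theorems 6.13 and 6.26]{mur}. First, M-convexity is preserved by adding a separable convex function and by restricting to a box. Second, a point at which an M-convex function is finite is a minimizer if no exchange lowers the function.

\begin{lem}\label{lem:one}
Let $\psi$ be M-convex and finite at $x$ and $y$, and let $r\in\bar E$.
\begin{enumerate}
\item[(a)] Suppose that $y_r<x_r$, and that $\psi(z)\ge\psi(x)$ whenever $z_r=y_r+1$. Then $\psi(x-\chi_r+\chi_g)\le\psi(y)$ for some $g\ne r$.
\item[(b)] Suppose that $y_r>x_r$, and that $\psi(z)\ge\psi(x)$ whenever $z_r=y_r-1$. Then $\psi(x+\chi_r-\chi_g)\le\psi(y)$ for some $g\ne r$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply \eqref{eq:exch} with $e=r$, and use $\psi(y+\chi_r-\chi_g)\ge\psi(x)$. For (b), apply \eqref{eq:exch} with the roles of $x$ and $y$ interchanged, and use $\psi(y-\chi_r+\chi_g)\ge\psi(x)$.
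\end{proof}

\paragraph{Supporting Prices}
Extend $\mu_{ie}$ to all $k\ge1$ and $l\ge0$ by setting $\mu_{ie}(k,l)=\mu_{ie}(\min\{k,l'\},l')$, where $l'=\max\{l,1\}$. The extension is nondecreasing in both arguments. At each stage, player $i$ has a box in $\{0,\dots,K\}^{\bar E}$ that contains her current bundle $x_i$. For $L,t\in\Z_+^{\bar E}$ define
\[
\psi_i^{L,t}(y)=f_i(y)+\sum_{e\in\bar E}\ \sum_{k=1}^{y_e}\mu_{ie}\bigl(k,\,L_e+\one_{k>t_e}\bigr)
\]
for $y$ in the box, and $\psi_i^{L,t}(y)=+\infty$ outside it. That is, the first $t_e$ units of $e$ are priced at load $L_e$, and the others at load $L_e+1$. Unit prices are nondecreasing in $k$, so $\psi_i^{L,t}$ is M-convex. We call player $i$ \emph{$L$-supported} if $x_i$ minimizes $\psi_i^{L,t}$ for some $t$. Two observations will be used repeatedly.

\begin{enumerate}
\item[(S1)] If $i$ is $L$-supported, then $x_i$ minimizes $\psi_i^{L,x_i}$. Indeed, replacing $t$ by $x_i$ weakly lowers the prices of the units she holds, and weakly raises the prices of all other units.
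\item[(S2)] If $L$ is the actual load vector, then moving to a bundle $y$ in her box changes her actual cost by at least $\psi_i^{L,x_i}(y)-\psi_i^{L,x_i}(x_i)$, with equality if the move is an exchange. Indeed, her $k$-th unit on $e$ actually costs $\mu_{ie}(k,L_e-x_{ie}+k)$. This is at most its price if $k\le x_{ie}$, at least its price if $k>x_{ie}$, and equal to its price if $k\in\{x_{ie},x_{ie}+1\}$.
\end{enumerate}

Initially, each box is the single point $x_i$. We proceed in rounds, each of which relaxes one bound of one box by one unit. After $U$ rounds all boxes equal $\{0,\dots,K\}^{\bar E}$. We maintain the invariant that, between rounds, every player is $L$-supported, where $L$ is the actual load vector. The invariant holds at the start. After the last round it implies, by (S1) and (S2), that the profile is an equilibrium.

\paragraph{Opening a Round}
Let $L$ be the load vector at the start of the round, and relax a bound of player $i$. By (S1), $x_i$ minimizes $\psi_i^{L,x_i}$ over the old box. Apply Lemma \ref{lem:one} to each feasible bundle $y$ that has been added to the box, using (a) if a lower bound was relaxed and (b) if an upper bound was relaxed. It shows that the minimum over the new box is attained at $x_i$ or after one exchange.

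If $x_i$ is still a minimizer, the round ends. Otherwise player $i$ makes a minimizing exchange, say from $u$ to $r$, which is an improvement by (S2). Now all players are $L$-supported, and the actual load vector is $L-\chi_u+\chi_r$.

\paragraph{Moving the Surplus}
Set $t_j=x_j$ for every player $j$. While $r$ changes, we maintain three properties: each $x_j$ minimizes $\psi_j^{L,t_j}$; $0\le t_j\le x_j$; and the actual load vector is $L-\chi_u+\chi_r$. They hold at the outset by (S1).

As long as $r\ne u$ and some player $j$ has $t_{jr}=x_{jr}\ge1$, lower $t_{jr}$ by one. This adds $\gamma\one_{y_r\ge x_{jr}}$ to her function, for some $\gamma\ge0$. Bundles $y$ with $y_r\ge x_{jr}$ remain no better than $x_j$. For the other bundles, apply Lemma \ref{lem:one}(a) to the old function. It follows that the new function is minimized at $x_j$ or at some $x_j-\chi_r+\chi_g$. If $x_j$ is no longer a minimizer, player $j$ makes a minimizing exchange of this form, and $g$ becomes the new $r$. The three properties are preserved.

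Such an exchange is an improvement. The dropped unit is priced at load $L_r+1$, which is the actual load of $r$. The added unit is priced at load $L_g+1$, because $t_{jg}\le x_{jg}$, and the actual load of $g$ after the move is at most $L_g+1$. Hence the actual cost falls by at least as much as $\psi_j^{L,t_j}$ does.

The sum of all coordinates of all the $t_j$ starts at $nK$ and falls in each iteration, so there are at most $nK$ iterations. If we stop with $r=u$, then the actual load vector is $L$, and the round ends.

Otherwise, every player $j$ has $t_{jr}<x_{jr}$ or $x_{jr}=0$. Let $L'=L+\chi_r$, and compare the effect of an exchange at $x_j$ on $\psi_j^{L',x_j}$ with its effect on $\psi_j^{L,t_j}$. Dropping a unit of $r$ saves the same amount, dropping any other unit saves weakly less, and adding a unit costs weakly more. Thus no exchange lowers $\psi_j^{L',x_j}$, and every player is $L'$-supported.

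\paragraph{Moving the Vacancy}
Set $t_j=x_j$ again. While $u$ changes, we maintain three properties: each $x_j$ minimizes $\psi_j^{L',t_j}$; $x_{je}\le t_{je}\le K$ for all $e$; and the actual load vector is $L'-\chi_u$.

As long as some player $j$ has $t_{ju}=x_{ju}<K$, raise $t_{ju}$ by one. This subtracts $\gamma\one_{y_u>x_{ju}}$ from her function, for some $\gamma\ge0$. By Lemma \ref{lem:one}(b), applied to the old function, the new function is minimized at $x_j$ or at some $x_j+\chi_u-\chi_g$. If $x_j$ is no longer a minimizer, player $j$ makes a minimizing exchange of this form, and $g$ becomes the new $u$. The three properties are preserved.

This exchange is also an improvement. The added unit is priced at load $L'_u$, which is the actual load of $u$ after the move. The dropped unit is priced at load $L'_g$, because $x_{jg}\le t_{jg}$, and this is the actual load of $g$ before the move.

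The sum of all coordinates of all the $t_j$ starts at $nK$, rises in each iteration, and never exceeds $U$. Thus there are at most $U-nK$ iterations. At the end, every player $j$ has $t_{ju}>x_{ju}$ or $x_{ju}=K$, and in the latter case she cannot add a unit of $u$. Let $L''=L'-\chi_u$ be the actual load vector, and compare the effect of an exchange at $x_j$ on $\psi_j^{L'',x_j}$ with its effect on $\psi_j^{L',t_j}$. Adding a unit of $u$ costs the same amount, adding any other unit costs weakly more, and dropping a unit saves weakly less. Hence every player is $L''$-supported, and the invariant is restored.

Each round contains at most $1+nK+(U-nK)=U+1$ improvements, so the path has at most $U(U+1)$ steps. Each iteration compares at most $m+1$ bundles of one player, which gives the bound on the number of operations. \qed

\end{document}
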